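\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Light charged operators for all anomalous finite symmetries}
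\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Shao asked whether a symmetry of a conformal field theory must act on some local operator of bounded scaling dimension, and how the answer depends on its anomaly. In two dimensions, bounds have been found for cyclic groups and a few other finite symmetries, mostly numerically. Working with Segal's axioms, we prove that every unitary fusion category without a fiber functor forces a charged operator of dimension at most $A(c+1)$, where $c$ is the central charge and $A$ depends only on the category. This covers every anomaly of every finite group. We also show that bounds can hold without an anomaly: a faithful action of a finite nonsolvable group always forces a charged operator of dimension at most $9c$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\noindent Cardy \cite{Cardy} observed that modular invariance controls the high-energy spectrum of a two-dimensional conformal field theory. It also constrains the bottom of the spectrum. Hellerman \cite{Hel} showed that a unitary theory of central charge $c>1$ has a nontrivial primary operator of dimension at most $c/6+O(1)$. Motivated by the weak gravity conjecture, Benjamin--Dyer--Fitzpatrick--Kachru \cite{BDFK} and Montero--Shiu--Soler \cite{MSS} obtained bounds for operators charged under a holomorphic $U(1)$ current.

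A finite symmetry has no current, and its charged operators can all be heavy. For example, the operators of odd winding number in the compact boson become arbitrarily heavy as the radius grows, while $c=1$. Lin and Shao \cite[Section 1]{LS1} asked whether there is a universal bound on the lightest charged operator for a given group and 't Hooft anomaly, and how it depends on the anomaly. For $\Z/2\Z$ they found a bound exactly in the anomalous case. They later obtained numerical bounds for other cyclic groups \cite{LS2} and for some small non-invertible symmetries, such as the Fibonacci category \cite{LS3}.

These results use partition functions on the torus, which do not detect every anomaly. Lanzetta and Fidkowski \cite{LF} point out that the modular bootstrap gives no bound for the Lieb--Schultz--Mattis anomaly of $(\Z/k\Z)^3$ with $k$ odd. By adding four-point functions of defect operators, they obtained numerical bounds for $k\le 6$ at small central charge. We consider the two directions of Lin and Shao's question in general.

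\begin{problem}\label{p1}
Does every anomalous finite symmetry force a charged operator whose dimension is bounded in terms of $c$?
\end{problem}

\begin{problem}\label{p2}
If a finite group acts faithfully, is an anomaly necessary for such a bound?
\end{problem}

Throughout, a \textbf{theory} is a unitary conformal field theory with discrete spectrum and $c_L=c_R=c>0$, in the sense of Segal. It has a state space $H$ and a dimension operator $D=L_0+\bar L_0$. A finite symmetry is a unitary fusion category $\cC$ of topological lines \cite{CLSWY}. It is \textbf{anomalous} if $\cC$ has no fiber functor, that is, no linear monoidal functor to finite-dimensional vector spaces \cite{TW}. A state is \emph{neutral} if every line acts on it by its quantum dimension, and \emph{charged} if it is orthogonal to the neutral states. We write $\delta(\cC)$ for the least eigenvalue of $D$ on charged states, with $\delta(\cC)=\infty$ if there are none. The precise axioms are in Section \ref{sec:back}. Our first result solves Problem \ref{p1}.

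\begin{theorem}\label{thm:anomaly}
Let $\cC$ be a unitary fusion category.
\begin{enumerate}
\item[(i)] If $\cC$ is anomalous, then there is a constant $A$, depending only on $\cC$, such that every theory with a $\cC$-symmetry satisfies
$$\delta(\cC)\le A(c+1).$$
\item[(ii)] If $\cC$ is not anomalous, then every theory has a $\cC$-symmetry with $\delta(\cC)=\infty$.
\end{enumerate}
\end{theorem}

A finite group $G$ with anomaly $\omega\in H^3(G,U(1))$ corresponds to the category $\mathrm{Vec}_G^\omega$. This has a fiber functor exactly when $\omega$ is trivial.

\begin{corollary}\label{cor:groups}
For every finite group $G$ and nontrivial $\omega\in H^3(G,U(1))$, there is a constant $A$ such that every theory with symmetry $G$ and anomaly $\omega$ has a charged operator of dimension at most $A(c+1)$.
\end{corollary}

\begin{remark}
We do not assume rationality, a lower bound on the gap above the vacuum, or a bound on the number of light states. We do use amplitudes in every genus, so our hypotheses are stronger than those of the torus bootstrap. We do not improve the numerical constants in the examples above.
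\end{remark}

The symmetry in part (ii) acts trivially on $H$, so it says nothing about Problem \ref{p2}. For a group $G$ of automorphisms of a theory, let $\delta(G)$ be the least eigenvalue of $D$ on the orthogonal complement of $H^G$. Our second result answers Problem \ref{p2} in the negative.

\begin{theorem}\label{thm:comm}
Let $G$ be a group of automorphisms of a theory. Then
$$\delta(G)^2\le 9c\,\delta([G,G]).$$
In particular, if $G$ is finite and not solvable, then $\delta(G)\le 9c$.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:comm} differentiates a crossing equation at its symmetric point, as in \cite{Hel}, and separates singlets from nonsinglets, as in \cite{RRV}. The surfaces are cyclic covers of the pillow of \cite{MSZ}. Passing to an $n$-fold cover divides the contribution of the external dimension by $n$, and this is what makes the inequality close. Positivity in higher genus was used for other purposes in \cite{CMM,CCY}.
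\end{remark}

Section \ref{sec:back} states the axioms and introduces the surfaces used in both proofs. Section \ref{sec:cat} shows that every anomaly is detected by a linear relation among systems of disjoint lines on a closed surface. Section \ref{sec:proofs} shows that such lines nearly act by their quantum dimensions when the charged states are heavy. This contradicts the relation and proves Theorem \ref{thm:anomaly}. We then prove Theorem \ref{thm:comm}. Section \ref{sec:ex} gives examples and describes the cases that remain open.

\section{Background}\label{sec:back}

\noindent Sections \ref{ssc:cft} and \ref{ssc:nets} contain the definitions. Section \ref{ssc:annuli} estimates the amplitudes of annuli, and Section \ref{ssc:flat} describes a family of flat surfaces.

\subsection{Conformal Field Theories}\label{ssc:cft}

We use the metric form of Segal's axioms \cite{Seg}; compare \cite{GKRV}. Put $S^1=\R/2\pi\Z$. A \emph{surface} is compact, oriented and Riemannian. Each boundary circle is \emph{incoming} or \emph{outgoing}, and has a collar identified by an oriented isometry with $[0,\epsilon)\times S^1$ or $(-\epsilon,0]\times S^1$, respectively. The mirror $\overline\Sigma$ has the opposite orientation, with incoming and outgoing circles exchanged. A \emph{standard circle} in $\Sigma$ is one with a neighborhood identified in the same way with $(-\epsilon,\epsilon)\times S^1$. An \emph{annulus} has one incoming and one outgoing circle.

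\begin{definition}
A \textbf{theory} of central charge $c>0$ consists of a Hilbert space $H\ne0$, a self-adjoint operator $D\ge0$, and trace class operators
$U(\Sigma):H^{\otimes\mathrm{in}}\to H^{\otimes\mathrm{out}}$, invariant under oriented isometries respecting the collars, such that the following hold.
\begin{enumerate}
\item[(S1)] Disjoint union gives the tensor product, renumbering circles permutes tensor factors, and gluing an outgoing circle to an incoming one contracts the corresponding factors.
\item[(S2)] $U([0,t]\times S^1)=e^{-t(D-c/12)}$ for $t>0$.
\item[(S3)] If $w$ vanishes near $\partial\Sigma$, then multiplying the metric by $e^{2w}$ multiplies $U(\Sigma)$ by
$$\exp\Big(\frac{c}{24\pi}\int_\Sigma\big(|\nabla w|^2+2Kw\big)\,dA\Big),$$
where $K$ is the Gaussian curvature.
\item[(S4)] $U(\overline\Sigma)=U(\Sigma)^*$.
\end{enumerate}
An \textbf{automorphism} is a unitary operator $g$ on $H$ with $g^{\otimes\mathrm{out}}U(\Sigma)=U(\Sigma)g^{\otimes\mathrm{in}}$ for all $\Sigma$.
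\end{definition}

By (S2), $D$ has discrete spectrum with finite multiplicities. We write $D_n$ for the sum of the $n$ copies of $D$ on $H^{\otimes n}$. The notation
$$x\lesssim y$$
means that $x\le e^{L(c+1)}y$, where $L$ may depend on the surfaces and labels involved but not on the theory. The factor in (S3) and its inverse are both $\lesssim1$.

\subsection{String Nets and Symmetries}\label{ssc:nets}

Give the unitary fusion category $\cC$ its canonical spherical structure. Write $d(X)$ for the dimension of an object, and let $x$ run over the isomorphism classes of simple objects, so that $d(x)\ge1$.

A \emph{string net} on an oriented surface is an embedded graph with oriented edges labeled by objects and vertices labeled by morphisms. The skein space $\Sk(\Sigma)$ is spanned by string nets, modulo isotopy and the linear relations obtained by evaluating nets in discs \cite{Kir}. For closed $\Sigma$ it is the Turaev--Viro state space. We use the known fact that this is a finite-dimensional \emph{unitary} representation of the mapping class group \cite{Kir,KKR,TV}.

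\begin{definition}
A \textbf{$\cC$-symmetry} of a theory consists of a unital $*$-representation $X\mapsto\widehat X$ of the fusion algebra on $H$, and a linear functional $Z_\Sigma$ on $\Sk(\Sigma)$ for each closed surface, such that the following hold.
\begin{enumerate}
\item[(L1)] Each $\widehat X$ commutes with the amplitude of every annulus.
\item[(L2)] A conformal change of metric multiplies $Z_\Sigma$ by the factor in (S3).
\item[(L3)] On a union of disjoint standard circles labeled $X_1,\dots,X_n$, the value of $Z_\Sigma$ is obtained by cutting along the circles and inserting the $\widehat X_j$ before contracting. In particular $Z_\Sigma(\emptyset)=U(\Sigma)$.
\end{enumerate}
\end{definition}

The norm of $X$ in the fusion $C^*$-algebra is $d(X)$, so $\|\widehat X\|\le d(X)$. The orthogonal projection onto the neutral states is
$$P=\sum_xd(x)\widehat x\Big/\sum_xd(x)^2,$$
and $P\widehat X=\widehat XP=d(X)P$. We abbreviate $\delta(\cC)$ to $\delta$.

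\subsection{Annuli}\label{ssc:annuli}

\begin{lemma}\label{lem:annulus}
Let $B$ be an annulus.
\begin{enumerate}
\item[(i)] There is $m>0$, depending only on $B$, such that $\|U(B)\|\lesssim1$ and $\|U(B)(1-P)\|\lesssim e^{-m\delta}$ in every theory with a $\cC$-symmetry.
\item[(ii)] In every theory, $U(B)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $B$ conformally with $[0,m]\times S^1$, with coordinates $(s,\theta)$, and put $U=U(B)$.

(i) Glue $k$ copies of $B$ and $k$ copies of $\overline B$ alternately into a torus. By Schwarz reflection it is conformal to the flat torus $\R/2km\Z\times S^1$. The integral in (S3) is $k$ times its value for $k=1$. Hence (L2) and (L3) give
$$\Tr\big(\widehat X(U^*U)^k\big)=e^{kLc}\,\Tr\big(\widehat Xe^{-2km(D-c/12)}\big),$$
with $L$ depending only on $B$. By linearity we may replace $\widehat X$ by either of the projections $\Pi=1$ and $\Pi=1-P$. By (L1), the left side is then at least $\|U\Pi\|^{2k}$. Take $2k$-th roots and let $k\to\infty$.

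(ii) The operator $U^*U$ is the amplitude of the double of $B$ along its outgoing circle. By (S3), its kernel is unaffected by conformal changes of the metric of $B$ away from the incoming circle. Let $B_1$ be a closed flat collar of the incoming circle. Choose $s_0>0$ so small that $B_0=\{s\le s_0\}$ lies in $B_1$ and misses its far end. We may change the metric of $B$ so that it equals $ds^2+d\theta^2$ for $s\ge s_0/2$. Then
$$U=e^{-(m-s_0)(D-c/12)}U(B_0).$$
A conformal change in the interior of the flat cylinder $B_1$ makes its metric agree with the new one near $B_0$. Thus the injective operator $U(B_1)$ factors through $U(B_0)$. It follows that $U(B_0)$, and hence $U$, is injective.
\end{proof}

\subsection{Flat Surfaces with Two Reflections}\label{ssc:flat}

Fix $n\ge2$. Arrange $2n$ rectangles of width $a/2$ and height $b/2$ cyclically around a common corner $o$, each the mirror image of its neighbors. The result is a disc $Q$, flat except for a cone angle $n\pi$ at $o$. Its boundary is a right-angled $2n$-gon whose sides are alternately horizontal of length $a$ and vertical of length $b$.

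Take copies $Q_1,Q_3$ of $Q$ and mirror copies $Q_2,Q_4$. Using the identity maps, glue $Q_1$ to $Q_2$ and $Q_3$ to $Q_4$ along all vertical sides. Glue $Q_1$ to $Q_4$ and $Q_2$ to $Q_3$ along all horizontal sides. We obtain a closed Riemann surface $N(a,b)$ of genus $n-1$, flat away from four points $o_1,\dots,o_4$.

The half $Y(a,b)=Q_1\cup Q_2$ is a sphere with $n$ holes, and $N(a,b)$ is its double. The horizontal segments from $o_1$ to $o_2$ form a graph $\Theta$ with two vertices and $n$ edges. The surface $Y(a,b)$ consists of $n$ cylinders of circumference $2a$ and height $b/2$ attached to $\Theta$. In particular, the $Y(a,t)$ with $t<b$ are neighborhoods of $\Theta$ in $Y(a,b)$ that shrink to $\Theta$ as $t\to0$. The same description applies to $Y'(a,b)=Q_1\cup Q_4$ with $a$ and $b$ exchanged, and $N(a,b)\cong N(b,a)$.

Before taking amplitudes we will modify the metric near the $o_i$. We regard the $n$ boundary circles of $Y(\pi,b)$ as outgoing. If the modification is kept fixed, then increasing $b$ to $b'$ composes $U(Y(\pi,b))$ with
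\begin{equation}\label{eq:stretch}
\exp\big(-\tfrac12(b'-b)(D_n-nc/12)\big).
\end{equation}
The analogous statement holds for $Y'(a,\pi)$.

\begin{lemma}\label{lem:embed}
Let $\Sigma$ be a compact connected Riemann surface of genus zero with $n$ boundary circles. For small $t$, there is a holomorphic embedding of $Y(\pi,t)$ in the interior of $\Sigma$ whose complement consists of $n$ annuli, one along each boundary circle.
\end{lemma}

\begin{proof}
Regard the interiors of $Y(\pi,\pi)$ and $\Sigma$ as plane domains. Choose an oriented diffeomorphism $f$ between them that is holomorphic near $o_1$ and $o_2$. Let $K$ be the union of $\Theta$ and small closed discs about these points. The derivative $f'=df/dz$ along $K$ is continuous on $K$ and holomorphic in its interior.

The complement of $K$ has finitely many components. By Mergelyan's theorem, $f'$ is therefore a uniform limit on $K$ of rational functions with poles off $K$. Their periods on $K$ tend to zero. We remove these periods by subtracting small multiples of $1/(z-z_j)$, with one $z_j$ in each bounded component of the complement. Integrating gives functions $f_k$, holomorphic near $K$, with $f_k\to f$ and $f_k'\to f'$ uniformly on $K$.

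The path metric on $K$ is comparable to the Euclidean metric, and $f|_K$ is bi-Lipschitz. So for large $k$, the map $f_k$ is injective with nonzero derivative on $K$, and hence on a neighborhood of $K$. Also, $f_k|_K$ is homotopic to $f|_K$ in the interior of $\Sigma$. For small $t$, the restriction of $f_k$ to $Y(\pi,t)$ is thus an embedding and a homotopy equivalence onto $\Sigma$. Each of the $n$ complementary discs of its image in the sphere then contains exactly one hole of $\Sigma$.
\end{proof}

\section{Some Category Theory for anomalies}\label{sec:cat}

\noindent Let $\Sigma_g$ be a closed connected oriented surface of genus $g$. A \emph{cut net} $\gamma$ is a possibly empty union of disjoint oriented simple closed curves with connected complement, labeled by objects $X_j$. Put $d(\gamma)=\prod_jd(X_j)$.

\begin{proposition}\label{prop:relation}
If $\cC$ has no fiber functor, then for some $g\ge1$ there are cut nets $\gamma_i$ on $\Sigma_g$ and numbers $\lambda_i\in\C$ with
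$$\sum_i\lambda_i\gamma_i=0\ \text{ in }\Sk(\Sigma_g),\qquad \sum_i\lambda_id(\gamma_i)=1.$$
\end{proposition}

We assume that no such relation exists and construct a fiber functor. The rank estimate below is in the spirit of the theory of connection matrices \cite{FLS,RS}. The passage to a semisimple quotient follows Jannsen \cite{Jan}; for traces of nilpotent endomorphisms under growth hypotheses, see also \cite{EP}. The main external input is the following result \cite[Th\'eor\`eme 0.6]{Del}.

\begin{theorem}[Deligne]\label{thm:deligne}
Let $\cD$ be a rigid symmetric monoidal $\C$-linear abelian category with $\End(\one)=\C$ that is finitely tensor generated. If every object is annihilated by some Schur functor, then there is an exact $\C$-linear symmetric monoidal functor from $\cD$ to finite-dimensional super vector spaces.
\end{theorem}

\subsection{Abstract Graphs}

By assumption, $\gamma\mapsto d(\gamma)$ defines a linear functional on the span of the cut nets in $\Sk(\Sigma_g)$ for every $g\ge1$. It is invariant under the mapping class group. Extend it by zero on the orthogonal complement to an invariant functional $\varepsilon_g$ on $\Sk(\Sigma_g)$.

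We may take $\cC$ to be strict with countably many objects. An \emph{abstract graph} consists of boxes and oriented strands, with no embedding specified. A box has ordered inputs $X_1,\dots,X_p$ and outputs $X_1',\dots,X_q'$, and is labeled by a morphism $\bigotimes X_i\to\bigotimes X_j'$. A strand is labeled by an object. It joins an output to a matching input, or has one or two free ends (\emph{legs}), or is a closed loop.

Formal linear combinations of abstract graphs are the morphisms of a rigid symmetric monoidal category $\cG$. Its objects are words in symbols $[X]$ and their formal duals. The ring $R=\End_\cG(\one)$ is spanned by graphs without legs, and its product is disjoint union. The trace $\tr f\in R$ of an endomorphism is obtained by joining its outputs to its inputs.

A graph $\Gamma$ without legs has a canonical oriented thickening, in which boxes become discs and strands become bands. For large $g$, the thickening has an oriented embedding in $\Sigma_g$ with connected complement. By the classification of surfaces, any two such embeddings differ by an oriented diffeomorphism of $\Sigma_g$. Hence $\varepsilon_g(\Gamma)$ is well defined for large $g$.

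Call a morphism $f$ of $\cG$ \emph{null} if, for every graph $T$ in the opposite direction, $\varepsilon_g(\tr fT)=0$ for all sufficiently large $g$. Let $I\subset R$ be the ideal of null elements. If $f$ is null, then $\tr fT\in I$ for all $T$.

\begin{lemma}\label{lem:forest}
Suppose that a linear combination of forests, drawn in a disc with the same legs, evaluates to zero in $\cC$. Then it is null.
\end{lemma}

\begin{proof}
Given $T$, attach its thickening to the disc along the legs. Embed the union in $\Sigma_g$ with connected complement. Every component of the complement of a forest in the disc reaches the boundary of the disc. Thus filling the disc with any of our forests gives a net with connected complement, which may be used to compute $\varepsilon_g$. The given combination of these nets is zero in $\Sk(\Sigma_g)$.
\end{proof}

\begin{lemma}\label{lem:schur}
For every word $W$, there are $k\ge1$ and a primitive central idempotent $e\in\C[S_k]$ whose action on $W^{\otimes k}$ is null.
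\end{lemma}

\begin{proof}
Let $W$ have length $m$, and let $d(W)$ be the product of the dimensions of its letters. Place the $2mk$ legs of an endomorphism of $W^{\otimes k}$ in a fixed order on a circle.

Any graph with these legs embeds, with connected complement, in a surface bounded by this circle. To see this, run the legs across a collar of the circle and attach the thickening on the far side. Then glue a single connected surface along all the new boundary circles. We can increase the genus at will.

For a permutation $\sigma\in S_k$, this construction attaches $mk$ bands. If the collar with its bands has genus $h$ and $b$ new boundary circles, then $2h+b-1=mk$. Gluing in a sphere with $b$ holes gives genus $h+b-1\le mk$. So all the permutations can be drawn, each with connected complement, on one surface $M$ of genus $mk$ with one boundary circle. Write $[\sigma]$ for the resulting elements of the skein space of $M$ with the given legs.

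Cut $M$ into a disc along $2mk$ arcs, and fuse the strands crossing each arc into simple objects. Since $\dim\Hom(\one,X)\le d(X)$, this skein space has dimension at most
$$\Big(\sum_xd(x)^2\Big)^{2mk}d(W)^{2k}.$$
For large $k$ this is less than $k!$, so there is a nontrivial relation $\sum_\sigma t_\sigma[\sigma]=0$.

Given $T$, draw it with connected complement on a surface of any large genus, and glue this surface to $M$. Each net $[\sigma]\cup T$ has connected complement and represents $\tr\sigma T$. Hence $\sum t_\sigma\sigma$ is null. The null elements of $\C[S_k]$ therefore form a nonzero two-sided ideal, which contains a primitive central idempotent.
\end{proof}

We will repeatedly use the fact that the identity permutation has nonzero coefficient in $e$.

\begin{proof}[Proof of Proposition \ref{prop:relation}]
We first construct a homomorphism $\chi:R/I\to\C$ with $\chi(\ell_x)=d(x)$, where $\ell_x$ is the loop labeled by the simple object $x$. Take the trace of the idempotent of Lemma \ref{lem:schur} for $W=[x]$. This gives a polynomial in $\ell_x$ of degree $k$ that lies in $I$. Thus the $\ell_x$ generate a finite-dimensional subalgebra $R_0$ of $R/I$.

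On a polynomial in the $\ell_x$, the functional $\varepsilon_g$ is evaluation at $\ell_x=d(x)$. So $R_0$ is nonzero and has a character sending $\ell_x$ to $d(x)$. Let $e_0$ be the idempotent of the corresponding local factor of $R_0$, and choose a maximal ideal of $R/I$ containing $1-e_0$. It contains the nilpotent elements $e_0(\ell_x-d(x))$, and hence the $\ell_x-d(x)$. By Lemma \ref{lem:forest}, graphs depend linearly on their box labels modulo $I$, so $R/I$ has countable dimension. The residue field is therefore $\C$, and we obtain $\chi$.

Next, divide $\cG$ by the tensor ideal of morphisms $f$ with $\chi(\tr fT)=0$ for all $T$. This ideal contains the null morphisms. Adjoin direct sums and summands, and call the result $\cD$. Then $\End_\cD(\one)=\C$, and the trace pairings on the morphism spaces are nondegenerate. Every object is annihilated by a Schur functor. For words this is Lemma \ref{lem:schur}, and the property passes to summands and, by the Littlewood--Richardson rule, to direct sums.

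Let $W$ be an object of $\cD$, and let $e$ be a primitive central idempotent annihilating $W^{\otimes k}$. If $\dim\Hom(\one,W)\ge k$, we can choose $u_i:\one\to W$ and $u_i':W\to\one$ for $1\le i\le k$ such that $(u_i'u_j)$ is the identity matrix. Then
$$(u_1'\otimes\dots\otimes u_k')\,e\,(u_1\otimes\dots\otimes u_k)$$
is the coefficient of the identity in $e$, a contradiction. By rigidity, all morphism spaces are finite-dimensional.

Suppose that $f\in\End(W)$ is nilpotent with $\tr f\ne0$. Replacing $f$ by its last power with nonzero trace, we may assume that $\tr f^j=0$ for $j\ge2$. Then $0=\tr(ef^{\otimes k})$ is a nonzero multiple of $(\tr f)^k$, again a contradiction. So nilpotent endomorphisms have trace zero. By nondegeneracy, every endomorphism algebra has zero radical. Thus $\cD$ is semisimple abelian \cite[Lemma 2]{Jan}.

By Lemma \ref{lem:forest}, $X\mapsto[X]$ is a linear functor $\cC\to\cD$. In particular, the $[x]$ generate $\cD$. Let $\Phi$ be the functor given by Theorem \ref{thm:deligne}, and put $F(X)=\Phi([X])$. Boxes labeled by identity morphisms give maps
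$$\eta:\C\to F(\one),\qquad \mu:F(X)\otimes F(X')\to F(X\otimes X'),$$
and maps $\eta',\mu'$ in the opposite directions. Lemma \ref{lem:forest} shows that $\eta$ and $\eta'$ are inverse, and that $\mu$ is natural, associative and unital. It also gives $\mu'\mu=1$, because this composite is a tree with the same value as two parallel strands. Hence $\mu$ is injective.

The object $X^{\otimes k}$ has at most $d(X)^k$ simple summands. Writing $\dim$ for total dimension, we get
$$(\dim F(X))^k\le\dim F(X^{\otimes k})\le d(X)^k\max_x\dim F(x).$$
Therefore $\dim F(X)\le d(X)$. But the superdimension of $F(x)$ is $\chi(\ell_x)=d(x)$. It follows that every $F(X)$ is purely even of dimension $d(X)$, and so $\mu$ is bijective. Thus $F$ is a fiber functor.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\noindent Both proofs use the two ways of writing $N(a,b)$ as a double. In Section \ref{ssc:pf1} we smooth its cone points. In Section \ref{ssc:pf2} we insert charged states there.

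\subsection{Proof of Theorem \ref{thm:anomaly}}\label{ssc:pf1}

We need an error estimate relative to the partition function, because the partition function itself is not bounded in terms of $c$.

Smooth the metric of $N(a,b)$ conformally in small discs about the $o_i$, using the same rotationally symmetric rule at all four points. Write $Z(a,b)$ for the resulting amplitude. By (S3), the choice of rule does not affect estimates written with $\lesssim$.

\begin{lemma}\label{lem:compare}
We have $Z(\pi,\pi)>0$, and $Z(\pi,t)\lesssim Z(\pi,\pi)$ for each fixed $t\in(0,\pi)$.
\end{lemma}

\begin{proof}
Put $v(b)=U(Y(\pi,b))\in H^{\otimes n}$, so that $Z(\pi,b)=\|v(b)\|^2$. Cap $n-2$ of the circles of $Y(\pi,\pi)$ with discs. The double of the resulting surface is conformal to a rectangular torus, so its amplitude is positive by (S2) and (S3). Hence $v(\pi)\ne0$.

For the inequality, use smoothing discs of radius less than $t/2$ throughout. The surface $N(\pi,t)$ is conformal to $N(\pi^2/t,\pi)\cong N(\pi,\pi^2/t)$. Since $\pi^2/t>\pi$ and $D_n\ge0$, formula \eqref{eq:stretch} gives
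$$Z(\pi,t)\lesssim\|v(\pi^2/t)\|^2\lesssim\|v(\pi)\|^2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:erase}
Let $\gamma$ be a cut net on $N=N(\pi,\pi)$. There is $m>0$ such that, in every theory with a $\cC$-symmetry,
$$\big|Z_N(\gamma)-d(\gamma)Z_N(\emptyset)\big|\lesssim e^{-m\delta}Z_N(\emptyset).$$
\end{lemma}

\begin{proof}
Add curves labeled $\one$ until $\gamma$ has $n-1$ components and its complement is a sphere with $2n-2$ holes. Add one more curve labeled $\one$ that separates the left sides of these curves from their right sides. This changes neither the class of $\gamma$ nor $d(\gamma)$. The $n$ curves now divide $N$ into two spheres with $n$ holes.

Apply Lemma \ref{lem:embed} to one half and to the mirror of the other. For small $t$, we obtain holomorphic copies of $Y(\pi,2t)$ in one half and of its mirror in the other. Change the metric of $N$ conformally so that it agrees with the smoothed flat metrics on neighborhoods of $Y(\pi,t)$ and its mirror. The rest of $N$ consists of annuli $B_1,\dots,B_n$. The curves of $\gamma$ are isotopic to their incoming circles. Let $X_j$ be the labels, dualized where orientations require it. None of these choices depends on the theory.

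By (L2) and (L3),
$$Z_N(\gamma)=e^{Lc}\Big\langle\sigma v(t),\ \bigotimes_{j=1}^n\big(U(B_j)\widehat X_j\big)\,v(t)\Big\rangle,$$
where $\sigma$ permutes the tensor factors and $L$ depends only on the metrics. The same formula without the $\widehat X_j$ gives $Z_N(\emptyset)$. Lemma \ref{lem:annulus} gives $\|U(B_j)\|\lesssim1$ and
$$\big\|U(B_j)(\widehat X_j-d(X_j))\big\|=\big\|U(B_j)(1-P)(\widehat X_j-d(X_j))\big\|\lesssim e^{-m\delta}$$
for some $m>0$. Replace the $\widehat X_j$ by $d(X_j)$ one at a time. The total error is
$$\lesssim e^{-m\delta}\|v(t)\|^2=e^{-m\delta}Z(\pi,t),$$
and Lemma \ref{lem:compare} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anomaly}]
(i) Take the relation of Proposition \ref{prop:relation}. Put $n=g+1$ and identify $\Sigma_g$ with $N$ by an oriented diffeomorphism. Since $\sum_i\lambda_iZ_N(\gamma_i)=0$, Lemma \ref{lem:erase} gives
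$$Z_N(\emptyset)=\sum_i\lambda_i\big(d(\gamma_i)Z_N(\emptyset)-Z_N(\gamma_i)\big)\le e^{L(c+1)-m\delta}Z_N(\emptyset).$$
Here $L$ and $m>0$ depend only on choices made for $\cC$. As $Z_N(\emptyset)>0$, we conclude that $\delta\le(L/m)(c+1)$.

(ii) A fiber functor identifies $\cC$ with the representations of a semisimple Hopf algebra. The antipode is an involution, so the pivotal structure of vector spaces gives one on $\cC$. Its dimensions are positive, so it is the canonical spherical structure \cite[Proposition 8.23]{ENO}. Apply the functor to a string net $\Gamma$ and contract the resulting tensors along the edges. This gives a number $\langle\Gamma\rangle$ that respects the skein relations and equals $\prod d(X_j)$ on disjoint loops. Then $\widehat X=d(X)$ and $Z_\Sigma(\Gamma)=\langle\Gamma\rangle U(\Sigma)$ satisfy (L1)--(L3), and every state is neutral.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comm}}\label{ssc:pf2}

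We deduce the theorem from the following family of inequalities.

\begin{proposition}\label{prop:virial}
Let $G$ be a group of automorphisms. Suppose that the eigenspace $D=\Delta$ contains an irreducible representation $V$ of $G$ of dimension $d\ge2$. Then for every $n\ge2$,
$$\Big(1-\frac1d\Big)\delta(G)\le\frac{8\Delta}{\pi n}+\Big(1+\frac1\pi\Big)\frac{nc}{6}.$$
\end{proposition}

Put $\alpha=n/2$ and let $a,b>2$. Near the cone point of $Q$, choose coordinates $(s,\theta)$, with $\theta\in S^1$, such that $e^{\alpha s}$ is the distance to $o$ and $\theta=0$ is a fixed horizontal ray. The metric is $\alpha^2e^{2\alpha s}(ds^2+d\theta^2)$. Fix a smooth function $u$ with
$$u(s)=0\quad(s\le-2),\qquad u(s)=\alpha s+\log\alpha\quad(s\ge-1).$$
Replace the metric on $s\le0$ by $e^{2u}(ds^2+d\theta^2)$, and delete the region $s<-3$.

Carry this out in all four copies of $Q$. Then $N(a,b)$ has incoming circles at $o_1,o_3$ and outgoing circles at $o_2,o_4$. Let $e_1,\dots,e_d$ be an orthonormal basis of $V$. Let $F_{ijkl}(a,b)$ be the matrix element of the amplitude with $e_i,e_j,e_k,e_l$ at $o_1,o_2,o_3,o_4$, respectively.

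\begin{lemma}\label{lem:scale}
For $\lambda\ge1$ close to $1$, we have $F_{ijkl}(\lambda a,\lambda b)=\lambda^{-\kappa}F_{ijkl}(a,b)$, where
$$\kappa=\frac{8\Delta}{n}+\frac{nc}{6}-\frac{2c}{3n}.$$
\end{lemma}

\begin{proof}
Dilation by $\lambda$ sends $s$ to $s+\ell$, where $\ell=\alpha^{-1}\log\lambda$. So the larger surface is obtained from the smaller by multiplying the metric by $e^{2w}$ and attaching four cylinders of length $\ell$. Here $w=u(s+\ell)-u(s)$ on the four regions $s\le0$, and $w=\log\lambda$ elsewhere.

Outside these regions the integrand in (S3) vanishes. On each of them $K\,dA=-u''\,ds\,d\theta$. Integrating by parts, each contributes
\begin{align*}
\frac c{12}\int_{-3}^0\big(w'^2-2u''w\big)\,ds
&=\frac c{12}\Big(\int_{-3}^0\big(u'(s+\ell)^2-u'(s)^2\big)\,ds-2\alpha^2\ell\Big)\\
&=-\frac{c\alpha^2\ell}{12}
\end{align*}
to the exponent. Each cylinder contributes the factor $e^{-\ell(\Delta-c/12)}$. The total factor is $\exp\big(-4\ell(\Delta+c(\alpha^2-1)/12)\big)=\lambda^{-\kappa}$.
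\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:virial}]
Let $v_{ij}(b)\in H^{\otimes n}$ be the amplitude of $Y(\pi,b)$ with $e_i$ at $o_1$ and $e_j$ at $o_2$. Let $v'_{il}(a)$ be the amplitude of $Y'(a,\pi)$ with $e_i$ at $o_1$ and $e_l$ at $o_4$. By (S1) and (S4),
$$F_{ijkl}(\pi,b)=\langle v_{lk}(b),v_{ij}(b)\rangle,\qquad F_{ijkl}(a,\pi)=\langle v'_{jk}(a),v'_{il}(a)\rangle.$$
Put $S=\sum_{i,j}F_{ijji}$ and $T=\sum_{i,j}F_{iijj}$. Then
\begin{equation}\label{eq:cross}
\begin{aligned}
S(\pi,b)&=\sum_{i,j}\|v_{ij}(b)\|^2,&\qquad S(a,\pi)&=\Big\|\sum_iv'_{ii}(a)\Big\|^2,\\
T(\pi,b)&=\Big\|\sum_iv_{ii}(b)\Big\|^2,& T(a,\pi)&=\sum_{i,j}\|v'_{ij}(a)\|^2.
\end{aligned}
\end{equation}
From now on, omitted arguments are $a=b=\pi$. Exchanging the horizontal and vertical directions if necessary, we may assume that $S\ge T$.

We first check that $S>0$. Cap the $n$ horizontal circles of $Y$ with rotationally symmetric discs. The result is an annulus with a reflection that exchanges its two ends and fixes a circle. After a conformal change near that circle, it is an annulus $B$ glued to its mirror. Its amplitude is therefore a positive multiple of $U(B)^*U(B)$. The diagonal matrix elements are nonzero by Lemma \ref{lem:annulus}(ii), so $v_{11}\ne0$.

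Let $E$ be the mean value
$$E=\frac1S\sum_{i,j}\langle v_{ij},D_nv_{ij}\rangle.$$
It is finite, because \eqref{eq:stretch} expresses $v_{ij}(\pi)$ in terms of $v_{ij}(3)$. By \eqref{eq:stretch}, the first row of \eqref{eq:cross}, and $D_n\ge0$,
$$\partial_b\log S=\frac{nc}{12}-E,\qquad\partial_a\log S\le\frac{nc}{12}.$$
Lemma \ref{lem:scale} gives $S(\lambda\pi,\pi)=\lambda^{-\kappa}S(\pi,\pi/\lambda)$. Differentiating at $\lambda=1$ shows that these two derivatives have sum $-\kappa/\pi$. Hence
\begin{equation}\label{eq:upper}
E\le\frac{nc}6+\frac\kappa\pi\le\frac{8\Delta}{\pi n}+\Big(1+\frac1\pi\Big)\frac{nc}6.
\end{equation}

Let $\Pi$ be the orthogonal projection onto $(H^G)^{\otimes n}$. Since $G$ commutes with $U(Y)$, the $\Pi v_{ij}$ are the entries of a $G$-invariant vector-valued sesquilinear form on $V$. By Schur's lemma, $\Pi v_{ij}=0$ for $i\ne j$, and $\Pi v_{ii}=d^{-1}\Pi\sum_kv_{kk}$. Thus
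$$\sum_{i,j}\|\Pi v_{ij}\|^2\le\frac Td\le\frac Sd.$$
Since $D_n\ge\delta(G)(1-\Pi)$, it follows that $E\ge(1-1/d)\,\delta(G)$. Combining this with \eqref{eq:upper} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Put $\Delta=\delta([G,G])$, which we may assume is finite. Since $\delta(G)\le\Delta$, the inequality holds if $\Delta\le9c$. Suppose that $\Delta>9c$.

The commutator subgroup acts nontrivially on the eigenspace $D=\Delta$. So this space contains an irreducible representation of $G$ of dimension at least two. Proposition \ref{prop:virial} gives
$$\delta(G)\le\frac{p\Delta}{n}+rcn,\qquad p=\frac{16}\pi,\quad r=\frac13\Big(1+\frac1\pi\Big).$$
The number $y=\sqrt{p\Delta/(rc)}$ exceeds $10$. If $n$ is a nearest integer to $y$, then $0.95\le n/y\le1.05$, and
$$\delta(G)^2\le pr\Big(\frac ny+\frac yn\Big)^2c\Delta\le2.24\cdot4.011\,c\Delta<9c\Delta.$$

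Finally, a finite nonsolvable group $G$ has a nontrivial perfect subgroup $G_0$. Its elements are distinct operators on $H$, so $\delta(G_0)<\infty$. The inequality for $G_0$ now gives $\delta(G)\le\delta(G_0)\le9c$.
\end{proof}

\section{Examples and Discussion}\label{sec:ex}

\noindent We illustrate the relation of Proposition \ref{prop:relation} for groups, compare abelian and nonsolvable symmetries, and list some remaining questions.

\subsection{The Lieb--Schultz--Mattis anomaly}

For $\cC=\mathrm{Vec}_G^\omega$, the relation can be taken to have two terms. Every class in $H_3(G,\Z)$ is represented by a closed connected oriented $3$-manifold $M$ with a map $f:M\to BG$. If $\omega$ is nontrivial, we can choose these so that $\zeta=\langle f^*\omega,[M]\rangle\ne1$.

Take a Heegaard splitting of $M$. On each handlebody, the flat $G$-bundle is described by labeling a system of meridian discs with group elements. The boundaries of the discs give cut nets $\gamma_1,\gamma_2$ that describe the same bundle on the Heegaard surface. The skein moves between them contribute the Dijkgraaf--Witten phase \cite{DW}. Thus $\gamma_1=\zeta^{\pm1}\gamma_2$, while $d(\gamma_1)=d(\gamma_2)=1$.

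For cyclic groups one can take $M$ to be a lens space, and the relation lives on the torus, as in \cite{LS1,LS2}. For $G=(\Z/k\Z)^3$ with the Lieb--Schultz--Mattis cocycle
$$\omega(x,y,z)=e^{2\pi i\,x_1y_2z_3/k},$$
take $M$ to be the $3$-torus. Then $\zeta$ is a primitive $k$-th root of unity, and the splitting has genus three. The proof of Theorem \ref{thm:anomaly} with $n=4$ gives a bound for every $k\ge2$ and every $c$.

\subsection{Abelian and nonsolvable groups}

The example of \cite{LS1} extends to every finite abelian group. Let $\prod_{j=1}^r\Z/k_j\Z$ act through winding numbers on $r$ compact bosons of radius $R$. The action is faithful and has no anomaly. Here $c=r$ is fixed, while $\delta(G)=R^2/2$ is unbounded. Together with Corollary \ref{cor:groups}, this shows that faithful actions of a finite abelian group obey a bound exactly when they are anomalous.

There is no such family for $A_5$. By Theorem \ref{thm:comm}, if $A_5$ acts by automorphisms and fixes every state of dimension at most $9c$, then it acts trivially.

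\subsection{Discussion}

Theorem \ref{thm:anomaly} decides when a fusion category symmetry by itself forces a bound. If we also require a group to act faithfully, then one case remains undecided by our results.

\begin{que}
Let $G$ be finite, solvable and nonabelian. Is $\delta(G)$ bounded in terms of $c$ for faithful actions without anomaly? By Theorem \ref{thm:comm}, in any unbounded family at fixed $c$, the number $\delta([G,G])$ must grow at least quadratically in $\delta(G)$.
\end{que}

\begin{que}
The constant in Theorem \ref{thm:anomaly} depends on the genus and the curves supplied by Proposition \ref{prop:relation}. Can it be chosen independently of $\cC$?
\end{que}

\begin{que}
What is the smallest constant that can replace $9$ in the bound for nonsolvable groups?
\end{que}

\end{document}
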